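\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thr}{Theorem}
\newtheorem{lmm}[thr]{Lemma}
\newtheorem{prp}[thr]{Proposition}
\newtheorem{crl}[thr]{Corollary}
\newtheorem{defn}[thr]{Definition}
\newtheorem{rmrk}[thr]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Diff}{\mathrm{Diff}^1(\T)}
\newcommand{\PSL}{\mathrm{PSL}(2,\R)}
\newcommand{\M}{\mathscr{M}_{\sigma^2}}
\newcommand{\Mt}{\widetilde{\mathscr{M}}_{\sigma^2}}
\newcommand{\Obs}{\mathcal{O}}
\renewcommand{\d}{\mathop{}\!\mathrm{d}}
\newcommand{\dm}{\mathop{}\!\mathrm{d}^{\times}\!}

\title{A Short Proof of the Correlation Formula\\ of the Schwarzian Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

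\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Losev's formula for the correlation functions of non-interlaced cross-ratio observables in the probabilistic Schwarzian Field Theory. The proof computes the joint density of the observables. For a triangulation, this density follows from a Brownian calculation on one arc and an elementary change of variables. Unwanted chords are then erased by Parseval's identity for the Kontorovich--Lebedev transform. No regularisation or analytic continuation is needed, and the formula is obtained for all positive real exponents.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

The Schwarzian Field Theory is a model of random reparametrisations of the circle $\T=\R/\Z$. In physics it describes the boundary of Jackiw--Teitelboim (JT) gravity and the low-energy sector of the Sachdev--Ye--Kitaev model, see \cite{MS,SW,Yang}. Following a proposal of Belokurov and Shavgulidze \cite{BS17}, Bauerschmidt, Losev and Wildemann \cite{BLW} constructed it as a finite measure $\M$ on $\Diff/\PSL$, depending on a parameter $\sigma>0$. Its basic observables are the M\"obius invariant cross-ratios
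\begin{equation}\label{eqObs}
\Obs(\phi;s,t)=\frac{\pi\sqrt{\phi'(s)\phi'(t)}}{\big|\sin\big(\pi[\phi(t)-\phi(s)]\big)\big|},\qquad s\neq t\in\T .
\end{equation}

Mertens, Turiaci and Verlinde \cite{MTV} predicted an exact formula for the correlation functions of these observables, and Losev \cite{Losev} proved it for non-crossing chords. His proof deforms both the measure and the observables by a parameter $\alpha<\pi$ and reduces the deformed problem to an interval. There the moments are extracted inductively from a generating function, using exponential moment bounds, analytic continuation and a special Fourier expansion. The deformation is removed by a uniform approximation as $\alpha\nearrow\pi$.

In this paper we avoid all of these steps by working with densities. The argument has three parts.
\begin{enumerate}
\item Girsanov's theorem gives the joint density of $(\phi,\phi')$ at finitely many points.
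\item We triangulate the polygon spanned by these points and take the observables on its edges as coordinates. The density becomes a product over faces, times the Haar measure of $\PSL$. The quotient is taken by dropping the latter.
\item Integrating out one edge merges the two adjacent faces. This is Parseval's identity.
\end{enumerate}
The moments then come from one tabulated integral. Apart from the definition of $\M$ and standard stochastic calculus, we use only the classical properties of the Bessel function $K$ listed in Section~\ref{secPrelim}.

\subsection{Diagrams on $\T$ and the main results}\label{secResults}

We view $\T$ as the boundary of a disk and draw $\Obs(\phi;s_j,t_j)$, $1\le j\le N$, as the chord from $s_j$ to $t_j$.

\begin{defn}
The observables are non-interlaced if the corresponding open chords are pairwise disjoint. Common endpoints are allowed.
\end{defn}

Such chords cut the disk into $N+1$ faces. For a face $m$, let $\partial m$ be the set of chords on its boundary, and let $\tau_m$ be the total length of the arcs of $\T$ on its boundary. A face with $\tau_m=0$ is a polygon, so
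\begin{equation}\label{eqFace}
\tau_m>0\quad\text{or}\quad |\partial m|\ge 3 .
\end{equation}
The two faces adjacent to chord $j$ are denoted by $m(j)$ and $m'(j)$. We write $\Gamma(l\pm ik\pm ik')$ for the product over all four choices of signs, and put
\[
\rho(\d k)=2k\sinh(2\pi k)\d k,\qquad k\in\R_+=[0,\infty).
\]
The following is \cite[Theorem 1]{Losev}, where it is stated for integer exponents.

\begin{thr}\label{thrCorr}
Let $N\ge0$, let $\{\Obs(\phi;s_j,t_j)\}_{j=1}^N$ be non-interlaced, and let $l_1,\dots,l_N>0$ be real. Then
\begin{multline*}
\int\prod_{j=1}^N\Obs(\phi;s_j,t_j)^{l_j}\d\M(\phi)
=\int_{\R_+^{N+1}}\prod_{j=1}^N
\frac{\Gamma\big(\frac{l_j}{2}\pm ik_{m(j)}\pm ik_{m'(j)}\big)}{2\pi^2\,\Gamma(l_j)}
\Big(\frac{\sigma^2}{2}\Big)^{l_j}\\
\times\prod_{m=1}^{N+1}e^{-\tau_m\sigma^2k_m^2/2}\,\rho(\d k_m),
\end{multline*}
and the integral on the right converges absolutely.
\end{thr}

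We deduce it from a formula for the joint law. Let $\dm x=\d x/x$ on $(0,\infty)$, and let $\psi_k(x)=\frac2\pi K_{2ik}(x)$. Whenever $\tau>0$, or $\tau=0$ and $p\ge3$, define the \emph{face weight}
\begin{equation}\label{eqW}
W_\tau(x_1,\dots,x_p)=\int_{\R_+}e^{-\tau\sigma^2k^2/2}\,\psi_k(x_1)\cdots\psi_k(x_p)\,\rho(\d k).
\end{equation}

\begin{thr}\label{thrLaw}
For non-interlaced observables, the push-forward of $\M$ under the variables $x_j=\frac{4}{\sigma^2}\Obs(\phi;s_j,t_j)$, $1\le j\le N$, is
\[
\prod_{m=1}^{N+1}W_{\tau_m}\big((x_j)_{j\in\partial m}\big)\prod_{j=1}^N\dm x_j .
\]
For $N=0$ this means that $\M$ has total mass $\int e^{-\sigma^2k^2/2}\rho(\d k)$.
\end{thr}

The exponential moment bound of \cite{Losev}, together with its sharpness, can be read off from this density.

\begin{crl}\label{crlExp}
For $s\ne t$, the integral $\int\exp\{c\,\Obs(\phi;s,t)\}\d\M(\phi)$ is finite if and only if $c\le 8/\sigma^2$.
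\end{crl}

\subsection{Related literature}

The closest rigorous work is \cite{Losev}. To our knowledge it contains the only earlier proof of Theorem~\ref{thrCorr}, and its interval formulae are reused in \cite{Losev26}.

The picture behind our proof comes from physics. Kitaev and Suh \cite{KS} and Yang \cite{Yang} treat the boundary of JT gravity as a particle in the hyperbolic plane. The kernel in Lemma~\ref{lmmArc} is the circle version of the propagator \cite[(5.35)]{Yang}. The weights \eqref{eqW}, and their gluing along geodesics, are familiar in that literature as Hartle--Hawking wavefunctions and polygon amplitudes. The Liouville potential behind the functions $\psi_k$ was brought to this subject in \cite{BAK}. We claim no novelty for these formulae. Our contribution is a short rigorous derivation of them from the definition of $\M$.

On the geometric side, the reciprocals of \eqref{eqObs} are Penner's $\lambda$-lengths \cite{Penner}. The triangle weight $\Delta$ below is, up to constants, the exponential volume of an ideal triangle in the sense of Goncharov and Sun \cite{GS24}. Building on \cite{BLW,Losev}, they recently defined Schwarzian measures on general surfaces by gluing Brownian half-disks to exponential volumes \cite{GS26}. The factorisation in Step~1 of Section~\ref{secProofLaw} follows the same gluing pattern.

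On the probabilistic side, Lemma~\ref{lmmYor} is Yor's formula \cite{Yor}, in which $W_\tau(x)$ is a rescaled Hartman--Watson density. We include a proof, which is a variant of the one in \cite[Theorem 4.1]{MY}. The analogue of Lemma~\ref{lmmArc} with the opposite sign in the exponential weight is due to Alili, Matsumoto and Shiraishi \cite{AMS}. Removing this weight by a tangent substitution is an idea from \cite{BS17,BLW}, also used in \cite{Losev}. Fixing the gauge at marked points appears in \cite{BS19}. No lemma of \cite{Losev} is used below.

\subsection{Organisation of the paper}

Section~\ref{secMeasure} recalls the measure and its quotient. Section~\ref{secFaces} proves the gluing rule for face weights. Section~\ref{secMain} contains the calculations for an arc, for the circle and for a triangle. The main results are proved in Section~\ref{secProofs}.

\subsection{Preliminaries and notations}\label{secPrelim}

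Throughout, $\kappa=2/\sigma^2$, and all Brownian motions and bridges have variance $\sigma^2$ per unit time. We use the following facts about the real functions
\begin{equation}\label{eqPsi}
\psi_k(x)=\frac2\pi K_{2ik}(x)=\frac1\pi\int_\R e^{-x\cosh u+2iku}\d u,\qquad k\ge0,\ x>0 .
\end{equation}
\begin{enumerate}
\item[(K1)] \emph{Bessel's equation and asymptotics} \cite[\S\S10.25, 10.30]{DLMF}. We have $(x\partial_x)^2\psi_k=(x^2-4k^2)\psi_k$. Also $\psi_0(x)\le C(1+|\log x|)$, and $\psi_k(x)\sim\sqrt{2/(\pi x)}\,e^{-x}$ as $x\to\infty$.

\item[(K2)] \emph{The Kontorovich--Lebedev theorem} \cite[Chapter 2]{Yak}. The transform $h\mapsto\int h(x)\psi_k(x)\dm x$ is a unitary map from $L^2(\dm x)$ onto $L^2(\rho)$, with inverse $A\mapsto\int A(k)\psi_k(x)\rho(\d k)$. The integrals are $L^2$ limits of truncated integrals. They therefore agree almost everywhere with the ordinary integrals when those converge absolutely.

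\item[(K3)] \emph{Macdonald's formula} \cite[10.32.18]{DLMF}. We have
\[
\psi_k(x_1)\psi_k(x_2)=\int_0^\infty\Delta(x_1,x_2,x)\,\psi_k(x)\dm x,
\]
where
\[
\Delta(x_1,x_2,x)=\frac1\pi\exp\Big\{-\frac12\Big(\frac{x_1x_2}{x}+\frac{xx_1}{x_2}+\frac{xx_2}{x_1}\Big)\Big\}.
\]

\item[(K4)] \emph{A Mellin integral} \cite[6.576.4]{GR}. For $l>0$,
\[
\int_0^\infty x^l\,\psi_k(x)\psi_{k'}(x)\dm x=\frac{2^l\,\Gamma\big(\frac l2\pm ik\pm ik'\big)}{2\pi^2\,\Gamma(l)} .
\]
\end{enumerate}
By \eqref{eqPsi}, $|\psi_k|\le\psi_0$. Moving the contour in \eqref{eqPsi} to $\R+3\pi i/8$ and using $\cos(3\pi/8)>1/3$ gives
\begin{equation}\label{eqBound}
|\psi_k(x)|\le e^{-3\pi k/4}\,\psi_0(x/3).
\end{equation}
The density of $\rho$ is at most $ke^{2\pi k}$, so a product of three such factors is $\rho$-integrable.

\section{Measure construction and gauge fixing}\label{secMeasure}

\subsection{Measure construction}

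We recall the definition from \cite{BLW}. Let $\mathcal B$ be $(2\pi\sigma^2)^{-1/2}$ times the law of a Brownian bridge $B$ from $0$ to $0$ on $[0,1]$. The unquotiented measure on $\Diff$ is
\begin{equation}\label{eqMt}
\d\Mt(\phi)=\exp\Big\{\frac{2\pi^2}{\sigma^2}\int_0^1\phi'^{\,2}\Big\}\d\mathcal B(B)\d\Theta,
\qquad
\phi(t)=\Theta+\frac{\int_0^te^{B}}{\int_0^1e^{B}},\quad\Theta\in\T .
\end{equation}
The group $\PSL$ acts on $\Diff$ by fractional linear transformations of $\tan(\pi\phi)$, and this action preserves $\Mt$. The Schwarzian measure $\M$ is the quotient by a Haar measure $\nu_H$ (see \cite[Theorem 1 and Section 2.3]{BLW}). That is, for Borel $F\ge0$,
\begin{equation}\label{eqQuot}
\int F\d\Mt=\int\Big(\int_{\PSL}F(g\circ\phi)\d\nu_H(g)\Big)\d\M(\phi).
\end{equation}

We use the variables
\[
\theta=\pi\phi,\qquad y=\theta',\qquad \xi=\log y .
\]
The exponential weight in \eqref{eqMt} is then $\exp\{\kappa\int y^2\}$. We call $v=(\theta_v,\xi_v)\in(\R/\pi\Z)\times\R$ a \emph{state}, and write $y_v=e^{\xi_v}$ and $\d v=\d\theta_v\d\xi_v$. For states with $\theta_u\ne\theta_v$, let $\beta=\beta(u,v)\in(0,\pi)$ represent $\theta_v-\theta_u$, and set
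\begin{equation}\label{eqXG}
X(u,v)=\frac{2\kappa\sqrt{y_uy_v}}{\sin\beta},
\qquad
G(u,v)=\frac{\exp\{-\kappa(y_u+y_v)\cot\beta\}}{2\pi\sin\beta}.
\end{equation}
If $u$ and $v$ are the states of $\phi$ at times $s$ and $t$, then $X(u,v)=\frac4{\sigma^2}\Obs(\phi;s,t)$.

\subsection{Gauge fixing}

The group $\PSL$ acts simply transitively on the triples $(\theta_u,\xi_u,\theta_v)$ with $\theta_u\ne\theta_v$. Indeed, the two angles can be sent to $0$ and $\infty$ in the coordinate $\tan\theta$, and the remaining dilations translate $\xi_u$. The action preserves
\[
\d\nu=\frac{\d\theta_u\d\xi_u\d\theta_v}{2\pi^2\sin^2(\theta_v-\theta_u)},
\]
because $\d\theta_u\d\theta_v/\sin^2(\theta_v-\theta_u)$ is M\"obius invariant and $\xi_u$ is shifted by a function of $\theta_u$. Pulling $\nu$ back along an orbit map therefore gives a Haar measure. It does not depend on the base point, since $\PSL$ is unimodular. We take it as $\nu_H$.

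Fix times $r\neq r'$ and put $\Pi(\phi)=(\theta(r),\xi(r),\theta(r'))$. By \eqref{eqQuot}, every $\PSL$-invariant Borel map $Y$ on $\Diff$ satisfies
\begin{equation}\label{eqGauge}
(\Pi,Y)_*\Mt=\nu\otimes Y_*\M .
\end{equation}

\begin{rmrk}
Another choice of $\nu_H$ would multiply $\M$ by a constant. With our choice, the case $N=0$ of Theorem~\ref{thrLaw} gives the total mass $\int e^{-\sigma^2k^2/2}\rho(\d k)=(2\pi/\sigma^2)^{3/2}e^{2\pi^2/\sigma^2}$. This is the value in \cite[Theorem 1]{BLW}, so our normalisation is that of \cite{BLW,Losev}. Their value is used only to match this convention.
\end{rmrk}

\section{Face weights}\label{secFaces}

By \eqref{eqBound}, the integral \eqref{eqW} converges absolutely and defines a continuous symmetric function.

\begin{lmm}\label{lmmGlue}
We have $W_0(x_1,x_2,x)=\Delta(x_1,x_2,x)$. Moreover, let $\mathbf x,\mathbf x'$ be possibly empty lists such that $W_\tau(\mathbf x,\cdot)$ and $W_{\tau'}(\mathbf x',\cdot)$ are defined. Then
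\begin{equation}\label{eqGlue}
\int_0^\infty W_\tau(\mathbf x,z)\,W_{\tau'}(\mathbf x',z)\dm z=W_{\tau+\tau'}(\mathbf x,\mathbf x'),
\end{equation}
and the integral converges absolutely.
\end{lmm}

\begin{proof}
Let $A(k)=e^{-\tau\sigma^2k^2/2}\prod_{x\in\mathbf x}\psi_k(x)$. Either $\tau>0$, or $\mathbf x$ has at least two entries and $|A(k)|^2\le Ce^{-3\pi k}$ by \eqref{eqBound}. In both cases $A\in L^2(\rho)$. By (K2), $W_\tau(\mathbf x,\cdot)$ is the element of $L^2(\dm z)$ with transform $A$, and \eqref{eqGlue} is Parseval's identity.

By (K3), the square integrable function $\Delta(x_1,x_2,\cdot)$ has the same transform as $W_0(x_1,x_2,\cdot)$. Both are continuous, so they are equal.
\end{proof}

\section{Main calculations}\label{secMain}

\subsection{One arc}

We start with an arc that carries no exponential weight.

\begin{lmm}[Yor]\label{lmmYor}
Let $\eta$ be a Brownian motion and $\tau>0$. Put
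\[
a=\eta(\tau)-\eta(0),\qquad I=\int_0^\tau e^{\eta},\qquad x=\frac{2\kappa\, e^{(\eta(0)+\eta(\tau))/2}}{I}.
\]
Then $(a,x)$ has the law $\frac1{2\pi}e^{-x\cosh(a/2)}\,W_\tau(x)\d a\dm x$.
\end{lmm}

\begin{proof}
We may assume that $\eta(0)=0$. Fix $\lambda>0$ and let $Z_t=2\sqrt{\kappa\lambda}\,e^{\eta(t)/2}$, so that $\sigma^2Z_t^2/8=\lambda e^{\eta(t)}$. By It\^o's formula and (K1),
\[
\exp\Big\{\frac{\sigma^2k^2t}{2}-\lambda\int_0^te^{\eta}\Big\}\,\psi_k(Z_t)
\]
is a local martingale. On $[0,\tau]$ it is bounded by $C(1+\sup|\eta|)$, so it is a martingale. Thus
\[
\E\big[e^{-\lambda I}\psi_k(Z_\tau)\big]=e^{-\tau\sigma^2k^2/2}\,\psi_k(Z_0).
\]
The measure $\E[e^{-\lambda I};Z_\tau\in\d z]$ has a density with respect to $\dm z$ that is dominated by a Gaussian in $\log z$. We have just computed its transform. By (K2) and Lemma~\ref{lmmGlue}, this density is
\[
W_\tau(Z_0,z)=\int_0^\infty\Delta(Z_0,z,x)\,W_\tau(x)\dm x .
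\]
Substituting $z=Z_0e^{a/2}$, so that $\dm z=\frac12\d a$, we get
\[
\E\big[e^{-\lambda I};\,\eta(\tau)\in\d a\big]
=\frac{\d a}{2\pi}\int_0^\infty\exp\Big\{-\lambda\,\frac{2\kappa e^{a/2}}{x}\Big\}\,e^{-x\cosh(a/2)}\,W_\tau(x)\dm x .
\]
Since $I=2\kappa e^{a/2}/x$, the claim follows from uniqueness of the Laplace transform in $\lambda$.
\end{proof}

Next we switch on the weight from \eqref{eqMt}.

\begin{lmm}\label{lmmArc}
Let $\xi$ be a Brownian motion with fixed $\xi(0)$, let $y=e^\xi$, and let $\theta(t)=\theta(0)+\int_0^ty$. Denote by $u$ and $v$ the values of $(\theta,\xi)$ at times $0$ and $\tau>0$. Then, on the event $\{\theta(\tau)-\theta(0)<\pi\}$,
\[
\E\Big[\exp\Big\{\kappa\int_0^\tau y^2\Big\};\ v\in\d v\Big]=G(u,v)\,W_\tau\big(X(u,v)\big)\d v .
\]
\end{lmm}

\begin{proof}
The statement is invariant under shifts of $\theta$. It is therefore enough to take $\theta(0)\in(-\frac\pi2,\frac\pi2)$ and to prove it on $\Omega=\{\theta(\tau)<\frac\pi2\}$: letting $\theta(0)\downarrow-\frac\pi2$ covers all increments less than $\pi$.

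Before $\theta$ reaches $\frac\pi2$, define
\[
f=\tan\theta,\qquad \eta=\log f'=\xi-2\log\cos\theta,\qquad b=2y\tan\theta .
\]
Then $\d\eta=\d\xi+b\d t$, and It\^o's formula gives
\[
\d b=b\d\xi+\Big(\frac{\sigma^2}{2}b+2y^2+\frac{b^2}{2}\Big)\d t .
\]
Also $\frac12\int_0^\tau b=\log(\cos\theta_u/\cos\theta_v)$. Hence, on $\Omega$, the Girsanov density that removes the drift of $\eta$ is
\begin{equation}\label{eqD}
D=\exp\Big\{-\frac1{\sigma^2}\int_0^\tau b\d\xi-\frac1{2\sigma^2}\int_0^\tau b^2\d t\Big\}
=R(u,v)\exp\Big\{\kappa\int_0^\tau y^2\Big\},
\end{equation}
where
\[
R(u,v)=\frac{\cos\theta_u}{\cos\theta_v}\exp\big\{-\kappa(y_v\tan\theta_v-y_u\tan\theta_u)\big\}.
\]

Under $\mathbf 1_\Omega D\,\Prob$, the process $\eta$ is a Brownian motion on $[0,\tau]$. To see this, note that $\xi\mapsto\eta$ is a bijection from $\Omega$ onto the set of \emph{all} continuous paths starting at $\eta(0)$. Its inverse is given by $\theta=\arctan(\tan\theta_u+\int_0^{\cdot}e^\eta)$, and both maps are non-anticipating. Stop when $|b|$ first reaches a level $L$, which happens before $\theta$ reaches $\frac\pi2$. Girsanov's theorem for bounded drifts shows that the law of $\eta$ agrees with Wiener measure on the event that this has not happened by time $\tau$. As $L\to\infty$, these events increase to $\Omega$ in terms of $\xi$, and to the whole path space in terms of $\eta$.

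We can now apply Lemma~\ref{lmmYor} to $\eta$. With $\beta=\theta_v-\theta_u$ we have $I=f(\tau)-f(0)=\sin\beta/(\cos\theta_u\cos\theta_v)$. Therefore $x=X(u,v)$, and
\begin{align*}
x\cosh\frac a2&=\kappa\,\frac{f'(0)+f'(\tau)}{I}
=\kappa y_u(\cot\beta-\tan\theta_u)+\kappa y_v(\cot\beta+\tan\theta_v),\\
\d a\dm x&=\d a\,\frac{\d I}{I}=\frac{\cos\theta_u}{\cos\theta_v}\,\frac{\d v}{\sin\beta}.
\end{align*}
So under $\mathbf 1_\Omega D\,\Prob$ the state $v$ has density $R(u,v)\,G(u,v)\,W_\tau(X(u,v))$. By \eqref{eqD}, dividing by $R(u,v)$ gives the claim.
\end{proof}

\subsection{The circle}

Let $n\ge3$ and $0=r_0<r_1<\dots<r_n=1$, and put $\delta_i=r_i-r_{i-1}$. Let $v_i=(\theta_i,\xi_i)$ be the state of $\phi$ at time $r_i$, so that $v_n=v_0$. Write $y_i=e^{\xi_i}$ and $\beta_i=\beta(v_{i-1},v_i)$. The angles are in cyclic order, which means that $\sum_{i=1}^n\beta_i=\pi$.

\begin{prp}\label{prpCircle}
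The push-forward of $\Mt$ under $(v_1,\dots,v_n)$ is the measure
\[
\prod_{i=1}^nG(v_{i-1},v_i)\,W_{\delta_i}\big(X(v_{i-1},v_i)\big)\d v_i
\]
on cyclically ordered configurations.
\end{prp}

\begin{proof}
Cut the bridge in \eqref{eqMt} into the pieces $B_i(t)=B(r_{i-1}+t)-B(r_{i-1})$, $t\in[0,\delta_i]$, and put
\[
a_i=B_i(\delta_i),\qquad A_i=\int_0^{\delta_i}e^{B_i},\qquad J_i=\int_0^{\delta_i}e^{2B_i}.
\]
Here $a_n=-(a_1+\dots+a_{n-1})$. We have
\[
\theta_0=\pi\Theta,\qquad \xi_i-\xi_{i-1}=a_i,\qquad \beta_i=y_{i-1}A_i,
\]
and $\xi_0$ is determined by $\sum\beta_i=\pi$. These relations define a diffeomorphism from the variables $(\Theta,a_1,\dots,a_{n-1},A_1,\dots,A_n)$ onto the cyclically ordered configurations. The weight in \eqref{eqMt} equals $\prod_i\exp\{\kappa y_{i-1}^2J_i\}$.

For a free Brownian motion of duration $\delta_i$, let $q_i(a,A)$ be the density of the corresponding pair $(a,A)$, which exists by Lemma~\ref{lmmYor}. Fix a regular conditional law of $J$ given $(a,A)$, and put
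\[
H_i(y,a,A)=q_i(a,A)\,\E\big[e^{\kappa y^2J}\,\big|\,a,A\big].
\]
Under $\mathcal B$, the vector $(a_1,\dots,a_{n-1})$ has as its density the product of the $n$ Gaussian densities of the $a_i$. Given this vector, the pieces are independent bridges. Integrating out the $J_i$ therefore turns $\Mt$ into
\[
\prod_{i=1}^nH_i(y_{i-1},a_i,A_i)\ \d\Theta\prod_{i=1}^{n-1}\d a_i\prod_{i=1}^n\d A_i .
\]
Lemma~\ref{lmmArc}, with $\d\beta_i=y_{i-1}\d A_i$, says that
\[
H_i(y_{i-1},a_i,A_i)=y_{i-1}\,G(v_{i-1},v_i)\,W_{\delta_i}\big(X(v_{i-1},v_i)\big)
\]
for almost every $(\xi_{i-1},\xi_i,\beta_i)$. These three variables belong to a coordinate system on configurations, so the identity holds for almost every configuration.

It remains to find the Jacobian. At fixed $(a_i)$ we have $y_{i-1}\d A_i=\d\beta_i-\beta_i\d\xi_0$, and these $n$ forms sum to $-\pi\d\xi_0$. Their wedge product is thus $\pm\pi\d\xi_0\wedge\d\beta_1\wedge\dots\wedge\d\beta_{n-1}$, and
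\[
\d\Theta\prod_{i=1}^{n-1}\d a_i\prod_{i=1}^ny_{i-1}\d A_i
=\d\theta_0\d\xi_0\prod_{i=1}^{n-1}\d a_i\d\beta_i=\prod_{i=1}^n\d v_i .\qedhere
\]
\end{proof}

\subsection{One triangle}

The next lemma exchanges a vertex for the two chords that meet there.

\begin{lmm}\label{lmmTriangle}
Fix states $u,v$ with $\theta_u\ne\theta_v$, and let $x=X(u,v)$. Let $w$ range over the states with $\theta_w$ in the open arc from $\theta_u$ to $\theta_v$. Then $w\mapsto(x_1,x_2)=(X(u,w),X(w,v))$ is a diffeomorphism onto $(0,\infty)^2$, and
\[
G(u,w)\,G(w,v)\d w=G(u,v)\,\Delta(x_1,x_2,x)\dm x_1\dm x_2 .
\]
\end{lmm}

\begin{proof}
Let $\beta_1=\beta(u,w)$, $\beta_2=\beta(w,v)$ and $\beta=\beta_1+\beta_2<\pi$. We use
\[
\cot\beta_1+\cot\beta_2=\frac{\sin\beta}{\sin\beta_1\sin\beta_2},
\qquad
\cot\beta_i-\cot\beta=\frac{\sin\beta_{3-i}}{\sin\beta_i\sin\beta}.
\]
Up to additive constants, $\log x_i=\frac12\xi_w-\log\sin\beta_i$. The ratio $x_1/x_2$ depends only on $\theta_w$ and decreases strictly from $\infty$ to $0$, while $\xi_w$ rescales $x_1$ and $x_2$ together. So the map is a bijection, with
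\[
\dm x_1\dm x_2=\frac{\cot\beta_1+\cot\beta_2}{2}\d w=\frac{\sin\beta}{2\sin\beta_1\sin\beta_2}\d w .
\]
This matches the prefactors, including the factor $1/\pi$ in $\Delta$. For the exponents, the same identities give
\begin{multline*}
\kappa(y_u+y_w)\cot\beta_1+\kappa(y_w+y_v)\cot\beta_2-\kappa(y_u+y_v)\cot\beta\\
=\frac{\kappa y_w\sin\beta}{\sin\beta_1\sin\beta_2}
+\frac{\kappa y_u\sin\beta_2}{\sin\beta_1\sin\beta}
+\frac{\kappa y_v\sin\beta_1}{\sin\beta_2\sin\beta}
=\frac12\Big(\frac{x_1x_2}{x}+\frac{xx_1}{x_2}+\frac{xx_2}{x_1}\Big).
\end{multline*}
\end{proof}

\section{Proofs of the main results}\label{secProofs}

\subsection{Proof of Theorem \ref{thrLaw}}\label{secProofLaw}

Choose $n\ge3$ points of $\T$ that include $0$ and all the $s_j$ and $t_j$. Since the given chords do not cross, they can be completed to a diagram consisting of the sides of the inscribed $n$-gon and the diagonals of a triangulation. The faces of this diagram are $n-2$ triangles and $n$ caps, each cap lying between a side and an arc. For a chord $e$, let $x_e$ be $4/\sigma^2$ times its observable.

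\medskip\noindent
\textbf{Step 1: the triangulated diagram.}
Start from the measure in Proposition~\ref{prpCircle}. It contains the face weight of every cap, and one factor $G$ for every side of the polygon.

A triangulated polygon has a vertex $w$ that lies in only one triangle. Let $u$ and $v$ be its neighbours. Lemma~\ref{lmmTriangle} replaces the variable $w$ by $(x_{uw},x_{wv})$. It replaces $G(u,w)G(w,v)$ by $G(u,v)$ times $\Delta$, and $\Delta$ is the face weight of this triangle by Lemma~\ref{lmmGlue}. We are left with a triangulated polygon with one vertex fewer, again with one factor $G$ for every side.

Repeat this until only two vertices $u,v$ remain. The measure has become
\[
G(u,v)\,G(v,u)\d u\d v\ \prod_{m}W_{\tau_m}\big((x_e)_{e\in\partial m}\big)\prod_{e\ne uv}\dm x_e .
\]
Since $\beta(v,u)=\pi-\beta(u,v)$, the exponentials in $G(u,v)G(v,u)$ cancel. Moreover $\d\xi_v=2\dm x_{uv}$ when $\theta_u,\xi_u,\theta_v$ are fixed. Hence
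\[
G(u,v)\,G(v,u)\d u\d v=\frac{\d u\d v}{4\pi^2\sin^2(\theta_v-\theta_u)}=\d\nu(\theta_u,\xi_u,\theta_v)\dm x_{uv}.
\]
Comparing with \eqref{eqGauge} for $Y=(x_e)_e$ proves the theorem for the triangulated diagram.

\medskip\noindent
\textbf{Step 2: erasing chords.}
Suppose that the theorem holds for some diagram, and let $e$ be one of its chords. The variable $x_e$ occurs in the weights of exactly two faces, those on either side of $e$. By \eqref{eqGlue}, integrating it out replaces these two weights by the weight of the merged face. So the theorem holds for the diagram without $e$. Erasing the added chords one at a time completes the proof. \qed

\subsection{Proof of Theorem \ref{thrCorr}}

Insert \eqref{eqW} into Theorem~\ref{thrLaw}, with one variable $k_m$ for each face. Every chord borders two faces, so the correlation function equals
\[
\int\!\!\int\prod_{j=1}^N\Big(\frac{\sigma^2x_j}{4}\Big)^{l_j}\psi_{k_{m(j)}}(x_j)\,\psi_{k_{m'(j)}}(x_j)
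\prod_{m=1}^{N+1}e^{-\tau_m\sigma^2k_m^2/2}\,\rho(\d k_m)\prod_{j=1}^N\dm x_j .
\]
By \eqref{eqBound}, the absolute value of the integrand is at most a constant times
\[
\prod_{j=1}^Nx_j^{l_j}\,\psi_0(x_j/3)^2\ \prod_{m=1}^{N+1}\exp\Big\{-\frac{\tau_m\sigma^2k_m^2}{2}-\frac{3\pi}{4}|\partial m|\,k_m\Big\}.
\]
Each factor is integrable, by (K1) for the chords and by \eqref{eqFace} for the faces. Fubini's theorem lets us integrate in the $x_j$ first, and shows that the remaining integral converges absolutely. By (K4), the integral in $x_j$ is
\[
\Big(\frac{\sigma^2}{2}\Big)^{l_j}\,\frac{\Gamma\big(\frac{l_j}{2}\pm ik_{m(j)}\pm ik_{m'(j)}\big)}{2\pi^2\,\Gamma(l_j)},
\]
which gives the stated formula. \qed

\subsection{Proof of Corollary \ref{crlExp}}

Let $\tau\in(0,1)$ be the length of an arc between $s$ and $t$. By Theorem~\ref{thrLaw}, $x=\frac4{\sigma^2}\Obs(\phi;s,t)$ is distributed according to the finite measure $W_\tau(x)W_{1-\tau}(x)\dm x$. As $x\to\infty$ we have $\psi_k(x)/\psi_0(x)\to1$, and this ratio is bounded by $1$ in absolute value. By dominated convergence and (K1), $W_\tau(x)W_{1-\tau}(x)\sim Cx^{-1}e^{-2x}$ with $C>0$. So $e^{\lambda x}$ is integrable exactly when $\lambda\le2$. \qed

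\end{document}
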